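# The Assouad spectrum of self-similar sets and carpets without separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Yu conjectured that the Assouad spectrum of every self-similar or self-conformal set is constant and equal to its box dimension. We prove this for every self-similar subset of the line whose contraction ratios are algebraic or logarithmically commensurable, in particular for every homogeneous one. The translations are arbitrary and exact overlaps are allowed. The main step is an entropy formula for the dimension of every ergodic measure projected onto such a set. We then extend the formula for the spectrum of Bedford–McMullen carpets to overlapping columns. Finally, we show that the conjecture is false for self-similar sets in the plane and for self-conformal sets in the line.

## 1. Introduction

Logarithms are to base 2, and $N(E,r)$ is the least number of $r$-balls needed to cover $E$. The Assouad spectrum of a bounded set $F$ is

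$$\dim_{\rm A}^\theta F=\limsup_{\rho\to0}\frac{\log\sup_{x\in F}N(F\cap B(x,\rho),\rho^{1/\theta})}{\log(\rho/\rho^{1/\theta})},\qquad 0<\theta<1 .$$

It satisfies $\overline{\dim}_{\rm B}F\le\dim_{\rm A}^\theta F\le\overline{\dim}_{\rm B}F/(1-\theta)$ [FY0]. Its limit as $\theta\to1$ is the quasi-Assouad dimension.

### 1.1 Previous results

Fraser and Yu [FY, Theorem 4.1] bounded the spectrum of overlapping self-conformal sets. Using Shmerkin's theorem [Sh], they deduced that $\dim_{\rm A}^\theta F=\dim_{\rm B}F$ for self-similar $F\subset\mathbb R$ under Hochman's exponential separation condition [Ho]. The same holds under the weak separation property [FY, Corollary 4.2]. They conjectured this equality for all self-similar and self-conformal sets. The problem is [Fr1, Question 17.5.3]. It is recorded as open in the 2026 papers [FFK, Fr2], which give partial upper bounds.

OpenAI [OAI] and Kittle and Kogler [KK] recently proved the exact overlaps conjecture on the line. They determined the dimension of the projection of every *Bernoulli* measure. This concerns typical points, whereas the Assouad spectrum depends on the most crowded balls. For general *ergodic* measures, the dimension formula was proved under exponential separation by Jordan and Rapaport [JR].

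Fraser and Yu also computed the spectrum of Bedford–McMullen carpets [FY, Theorem 3.3]. This was extended to Gatzouras–Lalley carpets in [BFKR]; see [Hu] for sponges. In these works the columns do not overlap. Assouad-type dimensions of overlapping carpets are studied in [FR] under separation hypotheses on the projected system.

### 1.2 New results

Let $\Phi=\{f_i(x)=r_ix+d_i\}_{i\in\Lambda}$ be a finite system on $\mathbb R$ with $0<|r_i|<1$. Let $F$ be its attractor and $\pi:\Lambda^{\mathbb N}\to F$ the coding map. Write $r_{\min},r_{\max}$ for the extreme values of $|r_i|$. For a word $w$, write
$$f_w(x)=f_{w_1}\circ\dots\circ f_{w_n}(x)=r_wx+d_w .$$
An *exact overlap* is an equality $f_u=f_v$ with $u\ne v$.

Call $\Phi$ **tame** if at least one of the following holds.

* **(a)** All the quotients $\log|r_i|/\log|r_j|$ are rational.
* **(b)** All the $r_i$ are algebraic.
* **(c)** There is $\gamma\in(0,1)$ such that, for infinitely many $n$, any $u,v\in\Lambda^n$ with $r_u=r_v$ satisfy $d_u=d_v$ or $|d_u-d_v|\ge\gamma^n$.

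Conditions (a) and (b) do not restrict the translations. They cover the systems of Baker [Ba] and Bárány–Käenmäki [BK], which have super-exponentially close cylinders. Condition (c), weak exponential separation, follows from either hypothesis of [FY, Corollary 4.2]. All three conditions allow exact overlaps.

Let $S$ be the set of distinct maps $f_w$, and write $r_f$ for the slope of $f$. Put

$$s_*=\inf\Big\{s>0:\sum_{f\in S}|r_f|^s<\infty\Big\}.$$

If there are no exact overlaps, $s_*$ is the similarity dimension. Also put

$$S_\rho=\{f\in S:r_{\min}\rho<|r_f|\le\rho\},\qquad \kappa(\rho)=\sup_{x\in\mathbb R}\#\{f\in S_\rho:|f(0)-x|\le\rho\}.$$

The *asymptotically weak separation condition* (AWSC) of Feng [Fe] says that $\kappa(\rho)=\rho^{-o(1)}$ as $\rho\to0$.

**Theorem A.** *If $\Phi$ is tame, then for all $\theta\in(0,1)$,*
$$\dim_{\rm A}^\theta F=\dim_{\rm B}F=\dim_{\rm H}F=\min\{1,s_*\}.$$
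*Moreover, $\Phi$ satisfies the AWSC if and only if $s_*\le1$.*

The last assertion was known under exponential separation [Sh, BF].

For a shift-invariant ergodic measure $\nu$ on $\Lambda^{\mathbb N}$, let $(X_k)$ have law $\nu$, and set

$$h=\lim_{n\to\infty}\tfrac1nH(f_{X_1\cdots X_n}),\qquad \chi=-\mathbb E\log|r_{X_1}|.$$

Here $H$ is Shannon entropy, and the limit exists by subadditivity. Without exact overlaps, $h$ is the usual entropy of $\nu$. By Feng and Hu [FH, Theorem 2.8], $\pi\nu$ is exact dimensional for every $\Phi$ and every ergodic $\nu$.

**Theorem B.** *If $\Phi$ is tame, then $\dim\pi\nu=\min\{1,h/\chi\}$ for every ergodic $\nu$.*

A *Gatzouras–Lalley carpet* $\Gamma$ is the attractor of finitely many maps
$$(x,y)\mapsto(a_ix+c_i,\ b_{ij}y+e_{ij}),\qquad 0<b_{ij}<a_i<1 .$$
The intervals $a_i[0,1]+c_i$ lie in $[0,1]$ and have disjoint interiors. For each fixed $i$, the same holds for the intervals $b_{ij}[0,1]+e_{ij}$. Bedford–McMullen carpets are a special case, with $a_i=1/m$ and $b_{ij}=1/n$. As in [FS], replace the $c_i$ by arbitrary real numbers $c_i'$, and call the new attractor $\Gamma'$.

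**Theorem C.** *If $\{a_ix+c_i'\}$ is tame and has no exact overlaps, then $\dim_{\rm A}^\theta\Gamma'=\dim_{\rm A}^\theta\Gamma$ for all $\theta$. If $\Gamma$ is a Bedford–McMullen carpet, then the two spectra coincide if and only if $\{x/m+c_i'\}$ has no exact overlaps.*

Thus the explicit formulae of [FY, Theorem 3.3] and [BFKR] for the spectrum of $\Gamma$ also give the spectrum of $\Gamma'$.

**Theorem D.** *The Fraser–Yu conjecture is false in general.*

1. *The self-conformal set $F\subset[0,1]$ generated by $x/4$, $x/(4+6x)$ and $(x+3)/4$ has $\overline{\dim}_{\rm B}F\le\log3/\log4$, but $\dim_{\rm A}^\theta F=1$ for $\theta\ge3/4$.*
2. *There is a self-similar set $F\subset\mathbb R^2$, generated by three homotheties with algebraic coefficients, with $\overline{\dim}_{\rm B}F<2=\dim_{\rm A}^\theta F$ for $\theta$ near $1$.*
3. *There are self-similar sets $F\subset\mathbb R^3$ of arbitrarily small box dimension with $\dim_{\rm A}^\theta F\ge2$ for $\theta$ near $1$.*

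We do not settle the conjecture for self-similar systems on the line that fail all of (a), (b) and (c). Tameness is used only through Lemma 2.5.

### 1.3 Method and credit

A ball meeting too many cylinders produces an ergodic measure whose dimension is smaller than $h/\chi$ (Section 5). Such a drop produces many pairs of very close maps (Section 2).

Measuring these pairs by "pair mass", and bounding the total pair mass from below using sumsets, are ideas of [OAI, Lemma 3.2], building on Varjú [Va]. We prove the bound we need by an argument for lacunary sets in the style of [SS, Ch].

The rest of the argument in [OAI] uses independence of the symbols, which we do not have. Three steps replace it:

* The pair mass is bounded below on a deterministic set of linearly many scales (Proposition 2.4).
* A projected ergodic measure of dimension less than one is sparse at *every* small scale (Lemma 3.2).
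* Smoothing by Cauchy noise turns close pairs into approximate translation invariance, which contradicts sparseness (Section 4).

The mechanisms in Theorem D(2) and D(3) were used by Baker, Fraser and Máthé [BFM] for inhomogeneous attractors. Usuki [Us] observed that common fixed points of Möbius maps cause anomalous $L^q$ dimensions, and D(1) also exploits a common fixed point.

## 2. Close pairs at many scales

Let $p$ be a finitely supported probability measure on $\mathbb R$, and let $t\in\mathbb Z$. The *pair mass* $c_t(p)$ is the largest total mass of a symmetric measure on
$$\{(a,a'):2^{-t-1}<|a-a'|\le2^{-t}\}$$
whose marginal is at most $p$. Equivalently, it is the largest total weight that measures $\frac12(\delta_a+\delta_{a'})$ with such gaps can have in a convex decomposition of $p$.

The function $c_t$ takes values in $[0,1]$, and it is concave and translation invariant. Decomposing $p$ into its paired part and a remainder gives

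$$1-c_t(p*p')\le(1-c_t(p))(1-c_t(p')).\tag{1}$$

**Lemma 2.1.** $\sum_t c_t(p)\le4H(p)$.

*Proof.* Let $\xi$ have law $p$, and put $H_t(p)=\int_0^1H(\lfloor2^t\xi+u\rfloor)\,du$. Then $0\le H_t(p)\le H(p)$, and

$$H_t(p)-H_{t-1}(p)=\frac12\int_0^2H\big(\lfloor2^t\xi+u\rfloor\ \big|\ \lfloor(2^t\xi+u)/2\rfloor\big)\,du .$$

This difference is nonnegative and concave in $p$. For $\frac12(\delta_a+\delta_{a'})$ with $2^{-t-1}<|a-a'|\le2^{-t}$, it equals $2^{t-1}|a-a'|>1/4$. Hence $H_t(p)-H_{t-1}(p)\ge c_t(p)/4$. Now sum over $t$. ∎

A *$0$-tree* is a single point. A *$(k+1)$-tree* is a union of two disjoint $k$-trees $T,T'$ with
$$\operatorname{dist}(T,T')\ge2\max(\operatorname{diam}T,\operatorname{diam}T').$$

**Lemma 2.2.** *If $p$ is uniform on a $k$-tree, then $\sum_tc_t(p)\ge k$.*

*Proof.* Whenever two trees are joined in the construction, add a perfect matching between them. This gives a $k$-regular graph on $2^k$ points. Any two edges at a vertex have lengths differing by a factor of at least 2. So for each $t$, the edges with length in $(2^{-t-1},2^{-t}]$ form a matching. Giving each oriented edge mass $2^{-k}$ produces an admissible measure for each $t$, and the masses of these measures sum to $k$. ∎

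Write $mE=E+\dots+E$ for the $m$-fold sumset.

**Lemma 2.3.** *For each $m\ge2$ there is $D=D(m)>1$ such that every finite $E\subset\mathbb R$ containing no $(k+1)$-tree satisfies $|E|\le D^k|mE|^{1/m}$.*

*Proof.* Put $P_E(\xi)=\sum_{a\in E}e^{ia\xi}$ and $\|E\|=(\operatorname{Mean}|P_E|^{2m})^{1/2m}$, where the mean is over $\xi\in\mathbb R$. Then $\|E\|^{2m}$ counts the solutions in $E$ of

$$a_1+\dots+a_m=a_{m+1}+\dots+a_{2m}.\tag{2}$$

By Cauchy–Schwarz, $|E|^{2m}\le|mE|\,\|E\|^{2m}$. It therefore suffices to prove $\|E\|^2\le D^k|E|$.

Put $q=5/4$, choose an integer $l$ with $q^{l-1}\ge m$, and set $D=(2l+1)m^2$. We use induction on $k$. If $k=0$, then $|E|\le1$ and the claim is clear. For $k\ge1$ we may assume that $E$ contains a $k$-tree. Choose one, $T$, of least diameter, and fix $x\in T$.

None of the sets $E_j^\pm=E\cap(x\pm[q^j,q^{j+1}))$, $j\in\mathbb Z$, contains a $k$-tree. Indeed, such a tree $T'$ would satisfy
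$$\operatorname{diam}T\le\operatorname{diam}T'\le q^j/4,\qquad \operatorname{dist}(T,T')\ge3q^j/4,$$
so $T\cup T'$ would be a $(k+1)$-tree. By induction, $\|E_j^\pm\|^2\le D^{k-1}|E_j^\pm|$.

Split $E\setminus\{x\}$ into $2l$ classes according to the sign and to $j$ modulo $l$. Let $E'=\bigcup_jE_j$ be one class. In a solution of (2) in $E'$, the largest index $j$ occurs on both sides. Otherwise, after subtracting $mx$, one side would have modulus at least $q^j$ and the other less than $mq^{j-l+1}\le q^j$. Hence, by Hölder's inequality,

$$\|E'\|^{2m}\le m^2\sum_j\operatorname{Mean}\big(|P_{E_j}|^2|P_{E'}|^{2m-2}\big)\le m^2\sum_j\|E_j\|^2\,\|E'\|^{2m-2}.$$

Thus $\|E'\|^2\le m^2D^{k-1}|E'|$. The triangle inequality and Cauchy–Schwarz, applied to the $2l$ classes and $\{x\}$, give $\|E\|^2\le D^k|E|$. ∎

**Proposition 2.4.** *For $C,c>0$ there is $\eta>0$ such that the following holds for all $n\ge4/c$. Let $A\subset\mathbb R$ satisfy $|mA|\le m^{Cn}$ for all $m\ge2$. Let $p$ be a random probability measure on $A$ with $\mathbb EH(p)\ge cn$. Then $\mathbb Ec_t(p)\ge\eta$ for at least $\eta n$ integers $t$.*

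*Proof.* Choose $m\ge2$ with $C(\log m)/m\le c/4$. Let $D=D(m)$ and $k=\lfloor cn/(4\log D)\rfloor$. By Lemma 2.3, a subset of $A$ containing no $(k+1)$-tree has at most $2^{cn/2}$ points.

Fix a realisation of $p$. While its support contains a $(k+1)$-tree, subtract the largest possible multiple of the uniform measure on that tree. Each step shrinks the support. We obtain $p=wp'+(1-w)p''$, where $p'$ is a mixture of uniform measures on $(k+1)$-trees and $H(p'')\le cn/2$. Since $|A|\le2^{Cn}$, we have $H(p)\le1+wCn+cn/2$. By Lemma 2.2 and concavity,

$$\sum_tc_t(p)\ge w(k+1)\ge(k+1)\,\frac{H(p)-1-cn/2}{Cn}.$$

Put $\gamma_t=\mathbb Ec_t(p)$. Taking expectations gives $\sum_t\gamma_t\ge\delta n$, where $\delta=c^2/(16C\log D)$.

Now convolve $M\ge2$ independent copies of $p$. The result is supported on $MA$, so (1) and Lemma 2.1 give

$$\sum_t\big(1-(1-\gamma_t)^M\big)\le4Cn\log M .$$

If $\gamma_t\le1/M$, the summand is at least $M\gamma_t/2$. So these $\gamma_t$ sum to at most $8Cn(\log M)/M$. Fix $M$ so large that this is at most $\delta n/2$. Since $\gamma_t\le1$, at least $\delta n/2$ integers have $\gamma_t>1/M$. Take $\eta=\min(1/M,\delta/2)$. ∎

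**Lemma 2.5.** *Let $\Phi$ be tame and $A_n=\{d_w:w\in\Lambda^n\}$. There is $C$ such that, for infinitely many $n$, some map $q:A_n\to\mathbb R$ satisfies $|m\,q(A_n)|\le m^{Cn}$ for all $m\ge2$, and*

$$\tfrac12|d_u-d_v|\le|q(d_u)-q(d_v)|\le2|d_u-d_v|\qquad(u,v\in\Lambda^n,\ r_u=r_v).\tag{3}$$

*Proof.* In cases (a) and (b), take $q$ to be the identity.

(a) Write $|r_i|=\lambda^{k_i}$ with integers $1\le k_i\le k$. Each element of $A_n$ has the form $\sum_{0\le j<kn}e_j\lambda^j$, with $e_j\in E=\{0\}\cup\{\pm d_i:i\in\Lambda\}$. Since $|mE|\le(m+1)^{|E|}$, we get $|mA_n|\le(m+1)^{|E|kn}$.

(b) Let $e_1=1,e_2,\dots,e_g$ be a $\mathbb Q$-basis of the field generated by the $r_i$. Multiplication by each $r_i$ is given by a rational matrix. Let $Q$ be a common denominator of these matrices. Since $d_w=\sum_jr_{w_1\cdots w_{j-1}}d_{w_j}$, each element of $A_n$ has the form $Q^{-n}\sum_{i,l}z_{il}e_ld_i$, with integers $|z_{il}|\le C_1^n$ for a constant $C_1$. Thus $|mA_n|\le(2mC_1^n+1)^{g|\Lambda|}$.

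(c) Let $q$ round down to a multiple of $\gamma^n/2$. Then (3) holds for the values of $n$ in (c). The sets $A_n$ are uniformly bounded, so $|m\,q(A_n)|=O(m\gamma^{-n})$. ∎

## 3. Sparseness at every small scale

In this section $\Phi$ is arbitrary and $\nu$ is ergodic. Extend $(X_k)$ to a two-sided stationary process $X$, with shift $\sigma$. Put

$$Y_k=\pi(X_{k+1}X_{k+2}\cdots),\qquad Y=Y_0,\qquad \ell_k=-\log|r_{X_1\cdots X_k}|.$$

Let $\mu=\pi\nu$ and $\alpha=\dim\mu$. Write $X_1^k=(X_1,\dots,X_k)$, $[\xi]_t=\lfloor2^t\xi\rfloor$ and $a(t)=H([Y]_t)$. Mutual information is denoted by $I$.

We use the following standard facts. The ergodic theorem gives $\mathbb E|\ell_k-\chi k|=o(k)$. The chain rule gives

$$I(X_1^k;X_{>k})=I(X_1^k;X_{\le0})=H(X_1^k)-k\lim_j\tfrac1jH(X_1^j)=o(k).\tag{4}$$

Exact dimensionality gives $a(t)/t\to\alpha$. It also gives, for each $\beta>\alpha$, sets $E_K^\beta$ that are unions of at most $2^{\beta K}$ dyadic intervals of length $2^{-K}$, with $\mu(E_K^\beta)\to1$ as $K\to\infty$.

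**Lemma 3.1.** *Let $K=\lfloor\chi k\rfloor$. As $k\to\infty$,*
$$I(X_1^k;Y)=\alpha\chi k+o(k),\qquad \limsup_{t\to\infty}\big(a(t+K)-a(t)\big)=\alpha K+o(K).$$

*Proof.* Given $X_1^k$, the variable $Y$ is an affine image of $Y_k$ with slope $\pm2^{-\ell_k}$. Comparing the two grids gives, for every $t$,

$$\big|H([Y]_{t+K}\mid X_1^k)-H([Y_k]_t\mid X_1^k)\big|\le\varepsilon_k:=\mathbb E|\ell_k-K|+2=o(k).$$

Since $Y_k$ has law $\mu$, the increment $a(t+K)-a(t)$ is within $\varepsilon_k$ of
$$I(X_1^k;[Y]_{t+K})-I(X_1^k;[Y_k]_t).$$
As $t\to\infty$, this expression converges to $J_k=I(X_1^k;Y)-I(X_1^k;Y_k)$. So the upper and lower limits of the increment are both within $\varepsilon_k$ of $J_k$.

The Cesàro limit of the increment is $\alpha K$, because $a(t)/t\to\alpha$. Therefore $|J_k-\alpha K|\le\varepsilon_k$. Both claims follow, since $I(X_1^k;Y_k)=o(k)$ by (4). ∎

**Lemma 3.2.** *Let $\beta>\alpha$ and $\varepsilon>0$. There are arbitrarily large integers $K$ with the following property. For every sufficiently large integer $t$, there is a union $\Omega_t$ of dyadic intervals of length $2^{-t}$ such that $\mu(\Omega_t)\ge1-\varepsilon$, and each dyadic interval of length $2^{K-t}$ contains at most $2^{\beta K}$ of them.*

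*Proof.* We construct $\Omega_{t+K}$, with $K$ of the form $\lfloor\chi k\rfloor$. For $t\ge1$, let $\tau=\min\{j:\ell_j\ge t\}$ and $W=X_1^\tau$. Then $Y=f_W(Y_\tau)$ and $|r_W|\asymp2^{-t}$. So, given $W$, the variable $[Y]_t$ has $O(1)$ possible values. Also, given $W$, the variables $[Y]_{t+K}$ and $[Y_\tau]_K$ determine each other up to $O(1)$ possibilities.

*Step 1.* There is $C_0$, independent of $t$, such that

$$\mathbb E\,g(\sigma^\tau X)\le C_0\,\mathbb E\,g(X)\quad\text{for all measurable }g\ge0.\tag{5}$$

Indeed, $\tau=j$ implies $t\le\ell_j<t+\log(1/r_{\min})$. By stationarity, the left side of (5) is at most
$$\mathbb E\Big[g(X)\,\#\{j\ge1:\ t\le\ell_j(\sigma^{-j}X)<t+\log(1/r_{\min})\}\Big].$$
The numbers $\ell_j(\sigma^{-j}X)$ increase by at least $\log(1/r_{\max})$ at each step, so the count is bounded.

*Step 2.* Uniformly in $t$,

$$H([Y]_{t+K}\mid W)\ge\alpha K-o(K).\tag{6}$$

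Let $g_K(X)$ be the entropy of the conditional law of $[Y]_K$ given $X_{\le0}$. The first $O(K)$ symbols determine $[Y]_K$ up to $O(1)$ possibilities. Hence (4) gives $\mathbb Eg_K=a(K)-o(K)=\alpha K+o(K)$. For every $\beta'>\alpha$ we also have
$$g_K\le\beta'K+K\,\mathbb P(Y\notin E_K^{\beta'}\mid X_{\le0})+O(1),$$
so $\mathbb E(g_K-\beta'K)^+=o(K)$. Together these estimates give $\mathbb E|g_K-\alpha K|=o(K)$.

Since $\tau$ is a stopping time, (5) now yields
$$H([Y_\tau]_K\mid W)\ge H([Y_\tau]_K\mid W,X_{\le0})=\mathbb E\,g_K(\sigma^\tau X)\ge\alpha K-C_0\,\mathbb E|g_K-\alpha K| .$$
This proves (6).

*Step 3.* Put $U=[Y]_t$ and $V=[Y]_{t+K}$. Consider the information functions
$$\iota=-\log\mathbb P(V\mid U),\qquad\iota'=-\log\mathbb P(V\mid U,W),$$
evaluated at the observed values. All estimates below are uniform in $t\ge t(K)$, for a suitable threshold $t(K)$. By Lemma 3.1 and (6),
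$$\mathbb E(\iota-\iota')=a(t+K)-a(t)-H(V\mid W)+H(U\mid W)\le o(K).$$
Also $\mathbb E(\iota'-\iota)^+\le\mathbb E\,2^{\iota'-\iota}\le1$. Therefore $\mathbb E(\iota-\iota')^+=o(K)$.

Fix $\alpha<\beta_1<\beta_2<\beta$. By (5), $Y_\tau\in E_K^{\beta_1}$ with probability $1-o(1)$. On that event, $V$ lies in a set of $O(2^{\beta_1K})$ values determined by $W$. Hence
$$\mathbb P(\iota'>\beta_2K)\le o(1)+O(2^{(\beta_1-\beta_2)K})=o(1).$$
Markov's inequality now gives $\mathbb P(\iota>\beta K)=o(1)$, which is at most $\varepsilon$ for large $K$.

Let $\Omega_{t+K}$ be the union of the dyadic intervals of length $2^{-t-K}$ and positive measure on which $\iota\le\beta K$. Each carries at least a fraction $2^{-\beta K}$ of the mass of its ancestor of length $2^{-t}$. So each ancestor contains at most $2^{\beta K}$ of them. ∎

## 4. Proof of Theorem B

Keep the notation of Section 3. For a given $n$, write
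$$G=f_{X_1\cdots X_n},\qquad G(x)=Rx+B,\qquad Z=RY_n=Y-B.$$
The slope $R$ takes at most $(n+1)^{|\Lambda|}$ values, so $H(R)=o(n)$.

Let $\zeta,\zeta'$ be standard Cauchy variables, independent of each other and of $X$. Recall that $s\zeta+s'\zeta'$ has the law of $(s+s')\zeta$ for $s,s'>0$.

**Step 1: the information that $Y$ carries about $G$.** Put $t_0=\lfloor\chi n\rfloor$. We have
$$[Y+2^{-t_0}\zeta]_{t_0}-[Y]_{t_0}-\lfloor\zeta\rfloor\in\{0,1\},\qquad H(\lfloor\zeta\rfloor)<\infty .$$
Therefore
$$I(G;Y+2^{-t_0}\zeta)\ge I(G;[Y]_{t_0})-O(1)\ge a(t_0)-\mathbb E|\ell_n-t_0|-O(1)=\alpha\chi n-o(n).$$
On the other hand, $I(G;Y+2^{-t_0}\zeta)\le I(G;Y)\le I(X_1^n;Y)$. By Lemma 3.1,

$$I(G;Y+2^{-t_0}\zeta)=\alpha\chi n+o(n),\qquad I(G;Y)=\alpha\chi n+o(n).\tag{7}$$

In particular,

$$H(G\mid Y)=(h-\alpha\chi)n+o(n).\tag{8}$$

So $\alpha\le\min\{1,h/\chi\}$. Suppose for a contradiction that $\alpha<1$ and $h-\alpha\chi=2c>0$.

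**Step 2: choice of constants.** Let $n\to\infty$ along the sequence in Lemma 2.5. Let $p$ be the conditional law of $q(B)$ given $(Y,R)$. By (3), the pair $(R,q(B))$ determines $G$. So for large $n$,
$$\mathbb EH(p)=H(G\mid Y,R)\ge H(G\mid Y)-H(R)\ge cn.$$
Proposition 2.4 gives $\eta>0$, independent of $n$, such that
$$T_n=\{t\in\mathbb Z:\mathbb Ec_t(p)\ge\eta\}$$
has at least $\eta n$ elements.

Fix the following, in order and independently of $n$:

* $\beta\in(\alpha,1)$, and $M\ge1$ with $\mathbb P(|\zeta|>M)\le\eta/8$;
* $K$ from Lemma 3.2 with $\varepsilon=\eta/8$, so large that $6(8M+5)2^{\beta K}\le2^K/4$;
* $\delta=2^{-K}/12$, and a positive integer $L$ with $4/(2^L-1)\le\delta$.

**Step 3: choice of a scale.** Define
$$\varphi(t)=I(G;Y+2^{-t}\zeta\mid R),\qquad\psi(t)=I(G;Z+2^{-t}\zeta\mid R).$$
Both functions are nondecreasing, by stability of the Cauchy law and the data processing inequality. By (7) and $H(R)=o(n)$, we have $\sup\varphi-\varphi(t_0)=o(n)$. By (4),
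$$0\le\psi(t)\le I(G;Y_n\mid R)\le I(X_1^n;X_{>n})=o(n).$$
Telescoping gives

$$\sum_{t\ge t_0+L}\big(\varphi(t)-\varphi(t-L)+\psi(t)-\psi(t-L)\big)=o(n).\tag{9}$$

Since $B\in Y-RF$, the support of $p$ has diameter $O(2^{-\ell_n})$. Thus $c_t(p)=0$ unless $t\ge\ell_n-O(1)$. As $\ell_n/n\to\chi$ in probability, it follows that $\min T_n\ge\chi n-o(n)$. For large $n$, at least $\eta n/2$ elements of $T_n$ are therefore at least $t_0+L$. By (9), we can choose one of them, $t=t(n)$, with

$$\varphi(t)-\varphi(t-L)=o(1),\qquad\psi(t)-\psi(t-L)=o(1).\tag{10}$$

**Step 4: close pairs give translation invariance.** Put $\rho=2^{-t}$ and $s=(2^L-1)\rho$. Define
$$\tilde Y=Y+\rho\zeta,\qquad\hat Y=\tilde Y+s\zeta',\qquad\tilde Z=\tilde Y-B,\qquad\hat Z=\hat Y-B.$$
By the chain rule and the independence of $\zeta'$, (10) says that

$$I(G;\tilde Y\mid\hat Y,R)=o(1),\qquad I(G;\tilde Z\mid\hat Z,R)=o(1).\tag{11}$$

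Define the conditional laws
$$P_{y,r}=\operatorname{Law}(\tilde Y\mid\hat Y=y,R=r),\qquad P'_{z,r}=\operatorname{Law}(\tilde Z\mid\hat Z=z,R=r).$$
We take the versions given by Bayes' formula. They are defined for all $y,z$, because the Cauchy density is positive. Write $\|P-Q\|=\sup_E|P(E)-Q(E)|$, and write $P+u$ for the translate of $P$ by $u$.

The natural logarithm of the density of $s\zeta'$ is $(1/s)$-Lipschitz. Bayes' formula therefore gives $P'_{z,r}\ge e^{-2|z-z'|/s}P'_{z',r}$, and so

$$\|P'_{z,r}-P'_{z',r}\|\le2|z-z'|/s.\tag{12}$$

The pairs $(G,\hat Y)$ and $(G,\hat Z)$ determine each other, so
$$\operatorname{Law}(\tilde Y\mid G,\hat Y)=\operatorname{Law}(\tilde Z\mid G,\hat Z)+B.$$
By (11) and Pinsker's inequality, this law is at expected distance $o(1)$ from both $P_{\hat Y,R}$ and $P'_{\hat Y-B,R}+B$. Thus the function
$$e(y,r,b)=\|P_{y,r}-(P'_{y-b,r}+b)\|$$
satisfies $\mathbb E\,e(\hat Y,R,B)=o(1)$.

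Call $(y,r)$ *flat* if there are $b,b'\in A_n$ with
$$\rho/4\le|b-b'|\le2\rho,\qquad e(y,r,b)\le\delta,\qquad e(y,r,b')\le\delta .$$
In that case put $u=b-b'$. The triangle inequality and (12) give

$$\|P_{y,r}-(P_{y,r}+u)\|\le2\delta+\|P'_{y-b,r}-P'_{y-b',r}\|\le2\delta+\frac4{2^L-1}\le3\delta.\tag{13}$$

We now show that flat pairs have substantial probability. Let $\hat p$ be the conditional law of $q(B)$ given $(\hat Y,R)$. The noise is independent of $X$, so $\hat p=\mathbb E[p\mid\hat Y,R]$. By concavity, $\mathbb Ec_t(\hat p)\ge\eta$.

Suppose $(y,r)$ is not flat. By (3), every pair $q(b),q(b')$ contributing to $c_t(\hat p)$ has $e(y,r,b)>\delta$ or $e(y,r,b')>\delta$. The marginal constraint in the definition of $c_t$ then gives
$$c_t(\hat p)\le2\,\mathbb P\big(e(y,r,B)>\delta\mid\hat Y=y,R=r\big).$$
Averaging, and using $c_t\le1$ on flat pairs, we obtain

$$\mathbb P\big((\hat Y,R)\text{ is flat}\big)\ge\eta-2\,\mathbb P\big(e(\hat Y,R,B)>\delta\big)=\eta-o(1).\tag{14}$$

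**Step 5: the contradiction.** Since $t(n)\to\infty$, the set $\Omega_t$ of Lemma 3.2 exists for large $n$. Let $\Omega$ be its closed $M\rho$-neighbourhood. Then

$$\mathbb P(\tilde Y\notin\Omega)\le\eta/4.\tag{15}$$

Consider any progression $\{x+ju:0\le j<2^K\}$ with $\rho/4\le|u|\le2\rho$. Its $M\rho$-neighbourhood lies in an interval of length $4\cdot2^K\rho$. So at most $6\cdot2^{\beta K}$ of the intervals forming $\Omega_t$ come within $M\rho$ of the progression. The $M\rho$-neighbourhood of each contains at most $8M+5$ terms. By the choice of $K$, at most a quarter of the terms lie in $\Omega$.

If $(y,r)$ is flat, (13) therefore gives
$$P_{y,r}(\Omega)\le2^{-K}\sum_{0\le j<2^K}(P_{y,r}+ju)(\Omega)+3\delta2^K\le\tfrac14+\tfrac14 .$$
With (14), this yields $\mathbb P(\tilde Y\notin\Omega)\ge\eta/2-o(1)$, contradicting (15). ∎

## 5. Proof of Theorem A

The next lemma holds for every $\Phi$.

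**Lemma 5.1.** *If the AWSC fails, then some ergodic $\nu$ has $h>\chi\dim\pi\nu$.*

*Proof.* Order $\Lambda$. Call a word $w$ *reduced* if it is lexicographically first among the words of its length that define the map $f_w$. Every subword of consecutive letters of a reduced word is reduced. Let $\Sigma\subset\Lambda^{\mathbb N}$ be the subshift of sequences all of whose finite subwords are reduced.

For an invariant measure $\nu$ on $\Sigma$, set
$$\Delta(\nu)=\inf_k\tfrac1kH_\nu(X_1^k\mid Y).$$
The sequence $H_\nu(X_1^k\mid Y)$ is subadditive, because $X_1^k$ and $Y$ determine $Y_k$. So the infimum is a limit.

The function $\Delta$ is affine, since revealing the component of a two-component mixture changes conditional entropy by at most one bit.

It is also upper semicontinuous. Indeed, for any $\nu_0$, the quantity $H_{\nu_0}(X_1^k\mid Y)$ is the infimum of $H_{\nu_0}(X_1^k\mid\mathcal P(Y))$ over finite partitions $\mathcal P$ of $\mathbb R$ into intervals with $\pi\nu_0$-null endpoints. For each such $\mathcal P$, the function $\nu\mapsto H_\nu(X_1^k\mid\mathcal P(Y))$ is continuous at $\nu_0$ and dominates $H_\nu(X_1^k\mid Y)$.

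By Bauer's maximum principle, $\Delta$ attains its maximum at an extreme point, that is, at an ergodic measure. On $\Sigma$, the map $f_{X_1\cdots X_k}$ determines $X_1^k$. So (8), which did not use tameness, gives $\Delta(\nu)=h-\chi\dim\pi\nu$ for ergodic $\nu$. It remains to find an invariant measure on $\Sigma$ with $\Delta>0$.

Suppose $\kappa(\rho)\ge\rho^{-\varepsilon}$ along a sequence $\rho\to0$. Words defining maps in $S_\rho$ have length comparable to $\log(1/\rho)$. Pigeonholing the length gives $c>0$ with the following property. For arbitrarily large $n$, there are a point $x$ and a set $E$ of at least $2^{cn}$ reduced words of length $n$ such that
$$|f_w^{-1}(x)|\le1/r_{\min}\qquad(w\in E).$$

Let $W$ be uniform on $E$, extended to an infinite word by a fixed tail. Put $y_j=f_{W_1\cdots W_j}^{-1}(x)$ for $0\le j\le n$. Since $y_j=f_{W_{j+1}\cdots W_n}(y_n)$ and $y_n$ is bounded,
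$$|y_j-\pi(\sigma^jW)|=O(r_{\max}^{\,n-j}).$$

Let $J$ be uniform on $\{0,\dots,n-1\}$ and independent of $W$. Along a subsequence, the law of $\sigma^JW$ converges weakly to an invariant measure $\nu_*$ supported on $\Sigma$. For fixed $k$, the pair $(W_{J+1}^{J+k},y_J)$ then converges in law to $(X_1^k,Y)$ under $\nu_*$.

Let $\mathcal P$ be a finite partition into intervals with $\pi\nu_*$-null endpoints. Since $y_j$ is a function of $W_1^j$,

$$H\big(W_{J+1}^{J+k}\mid\mathcal P(y_J)\big)\ge\frac1n\sum_{j=0}^{n-1}\big(H(W_1^{j+k})-H(W_1^j)\big)\ge\frac{k(cn-k\log|\Lambda|)}n .$$

Let $n\to\infty$ and take the infimum over $\mathcal P$. We get $H_{\nu_*}(X_1^k\mid Y)\ge ck$ for all $k$, so $\Delta(\nu_*)\ge c$. ∎

*Proof of Theorem A.* Every self-similar set satisfies $\dim_{\rm H}F=\underline{\dim}_{\rm B}F=\overline{\dim}_{\rm B}F$ [Fa].

Suppose first that the AWSC fails. Lemma 5.1 and Theorem B give an ergodic $\nu$ with $\dim\pi\nu=1$ and $h>\chi$. Hence $\dim_{\rm H}F=1$, and the spectrum is identically 1. For any $s>s_*$, Jensen's inequality gives
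$$H(f_{X_1\cdots X_n})-s\chi n\le\log\sum_{f\in S}|r_f|^s<\infty .$$
Thus $s_*\ge h/\chi>1$.

Suppose now that the AWSC holds. The sets $f(F)$, $f\in S_\rho$, cover $F$, and each $f(0)$ is within $O(\rho)$ of every point of $f(F)$. Therefore
$$N(F,\rho)\lesssim|S_\rho|\lesssim\kappa(\rho)N(F,\rho).$$
Grouping the series defining $s_*$ by scale shows that $s_*=\limsup_{\rho\to0}\log|S_\rho|/\log(1/\rho)$. So $s_*=\dim_{\rm B}F\le1$.

A ball of radius $\rho$ meets $O(\kappa(\rho))$ of the sets $f(F)$, $f\in S_\rho$. Hence, uniformly in $x$,
$$N(F\cap B(x,\rho),\rho^{1/\theta})\lesssim\kappa(\rho)\,N(F,\rho^{1/\theta-1}).$$
This gives $\dim_{\rm A}^\theta F\le\dim_{\rm B}F$, and the reverse inequality always holds. The two cases together prove all the assertions. ∎

## 6. Proof of Theorem C

We use symbolic approximate squares, as in [FY]. Given a sequence $((i_k,j_k))_{k\ge1}$ and $0<\rho<1$, let $k_1$ and $k_2$ be least such that
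$$a_{i_1}\cdots a_{i_{k_1}}\le\rho,\qquad b_{i_1j_1}\cdots b_{i_{k_2}j_{k_2}}\le\rho .$$
Then $k_2\le k_1$. The *$\rho$-square* of the sequence is the set of all sequences with the same $i_1,\dots,i_{k_1}$ and $j_1,\dots,j_{k_2}$.

The $\rho$-squares partition the symbolic space, and these partitions refine as $\rho$ decreases. For $r<\rho$, let $M(\rho,r)$ be the largest number of $r$-squares in one $\rho$-square. This number does not depend on the translations.

Since $\sum a_i\le1$, the system $\{a_ix+c_i'\}$ has $s_*\le1$. By Theorem A, it satisfies $\kappa(\rho)=\rho^{-o(1)}$.

The image in $\Gamma'$ of a $\rho$-square has diameter $O(\rho)$. A ball of radius $\rho$ meets the images of only $O(\kappa(\rho))$ such squares. To see this, note first that there are $O(\kappa(\rho))$ possible words $i_1\cdots i_{k_1}$, because there are no exact overlaps. For each of them, the words $j_1\cdots j_{k_2}$ give vertical intervals with disjoint interiors and lengths comparable to $\rho$. Only $O(1)$ of these intervals can meet the vertical projection of the ball.

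Applying this at the two scales $\rho$ and $r$ gives

$$\frac{M(\rho,r)}{\kappa(r)}\lesssim\sup_{x\in\Gamma'}N(\Gamma'\cap B(x,\rho),r)\lesssim\kappa(\rho)M(\rho,r).$$

The same estimates hold for $\Gamma$, where $\kappa$ is bounded because the columns have disjoint interiors. Taking $r=\rho^{1/\theta}$ shows that the two spectra agree.

Finally, let $\Gamma$ be a Bedford–McMullen carpet with $D$ maps and $Q$ nonempty columns. The system $\{x/m+c_i'\}$ is tame by (a), so only the "only if" direction remains. We have $N(\Gamma,\rho)\asymp D^{k_2}Q^{k_1-k_2}$.

An exact overlap must involve two words of the same length. In that case the number of distinct column maps of length $k$ is $O(Q_0^k)$ for some $Q_0<Q$. Hence $N(\Gamma',\rho)\lesssim D^{k_2}Q_0^{k_1-k_2}$. Since $k_1-k_2\asymp\log(1/\rho)$, we get $\overline{\dim}_{\rm B}\Gamma'<\dim_{\rm B}\Gamma$. The spectra therefore differ for small $\theta$. ∎

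## 7. Proof of Theorem D

**(1)** Let $g_0(x)=x/4$, $g_1(x)=x/(4+6x)$ and $g_2(x)=(x+3)/4$. These are analytic bi-Lipschitz contractions of $(-\frac1{10},\frac{11}{10})$ into itself. They preserve $[0,1]$ and are $\frac14$-Lipschitz there. So $\overline{\dim}_{\rm B}F\le\log3/\log4$.

Let $C=\{\sum_{k\ge1}e_k4^{-k}:e_k\in\{0,1\}\}$. By base 4 expansion, every point of $[0,1]$ has the form $z+2z'$ with $z,z'\in C$. The attractor of $\{g_0,g_2\}$ is $\{1-3z:z\in C\}$, and it lies in $F$.

For $e\in\{0,1\}$ we have $1/g_e(x)=4/x+6e$. Hence

$$\frac1{g_{e_n}\circ\dots\circ g_{e_1}(x)}=4^n\Big(\frac1x+6\sum_{k=1}^ne_k4^{-k}\Big).\tag{16}$$

Let $m\ge1$ and $v\in[0,4^{-m}]$. Write $v=z+2z'$ with $z,z'\in C\cap[0,4^{-m}]$. Apply (16) with $n=2m$, with $x=1-3z$, and with $e_k$ the digits of $z'$. The bracket equals
$$1+3z+6z'+O(4^{-2m})=1+3v+O(4^{-2m}).$$
So $F$ contains a point within $O(4^{-4m})$ of $4^{-2m}/(1+3v)$. As $v$ varies, these target points fill an interval of length comparable to $4^{-3m}$.

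For $\theta\ge3/4$, put $r=4^{-4m}$ and $\rho=r^\theta\le4^{-3m}$. Then $N(F\cap B(x,\rho),r)\gtrsim\rho/r$ for some $x\in F$. Thus $\dim_{\rm A}^\theta F=1$.

**(2)** Let $\beta=1.769\ldots$ be the real root of $x^3-2x-2$, and let $\lambda=1/\beta\in(\frac12,\frac23)$. Let $F$ be generated by
$$x\mapsto\lambda x,\qquad x\mapsto\lambda x+(1,0),\qquad x\mapsto(1-\lambda)x+(0,\lambda).$$
Since $2\lambda^2+(1-\lambda)^2<1$, the similarity dimension is less than 2. Hence $\overline{\dim}_{\rm B}F<2$.

The first and third maps generate $\{0\}\times[0,1]$. Applying the first two maps gives
$$F\supset E_n\times[0,\lambda^n],\qquad E_n=\Big\{\sum_{k=0}^{n-1}e_k\lambda^k:e_k\in\{0,1\}\Big\}.$$

We recall Garsia's separation argument [Ga]. The difference of two such sums with different digits is $\lambda^{n-1}P(\beta)$, where $P\ne0$ has degree less than $n$ and coefficients in $\{0,\pm1\}$. The cubic is irreducible and has constant term $-2$, so it does not divide $P$. Its other roots $\beta',\overline{\beta'}$ satisfy $|\beta'|^2=2/\beta>1$. Taking the norm of the nonzero algebraic integer $P(\beta)$ gives
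$$1\le|P(\beta)|\,|P(\beta')|^2\lesssim|P(\beta)|\,(2\lambda)^n .$$
So $E_n$ consists of $2^n$ points in a fixed bounded interval, with gaps $\gtrsim2^{-n}$.

For $\log\beta\le\theta<1$, put $r=2^{-n}$ and $\rho=r^\theta\le\lambda^n$. Some interval of length $\rho/2$ contains $\gtrsim\rho/r$ points of $E_n$. The vertical segments above these points give $N(F\cap B(x,\rho),r)\gtrsim(\rho/r)^2$ for some $x\in F$. Thus $\dim_{\rm A}^\theta F=2$.

**(3)** By [LPS], there are $O_1,\dots,O_k\in SO(3)$ and $\gamma\in(0,1)$ such that the operator $Tg=\frac1k\sum_ig\circ O_i$ has norm at most $\gamma$ on the mean-zero subspace of $L^2(S^2)$.

If $U,V$ are spherical caps of normalised area $2\gamma^n$, then
$$\langle T^n1_V,1_U\rangle\ge(2\gamma^n)^2-\gamma^n\cdot2\gamma^n>0 .$$
So some product $O_w$ of length $n$ maps a point of $U$ into $V$. For a fixed unit vector $e$, the set $\{O_we:|w|=n\}$ is therefore $O(\gamma^{n/2})$-dense in $S^2$.

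Let $F$ be generated by the maps $\lambda O_i$ and $x\mapsto\lambda x+(1-\lambda)e$. Then $\overline{\dim}_{\rm B}F\le\log(k+1)/\log(1/\lambda)$, which tends to 0 as $\lambda\to0$.

Since $e\in F$, every point of the sphere $\lambda^nS^2$ is within $O(r)$ of $F$, where $r=(\lambda\sqrt\gamma)^n$. If $\log\lambda/\log(\lambda\sqrt\gamma)\le\theta<1$, then $\rho=r^\theta\le\lambda^n$. Hence $N(F\cap B(x,\rho),r)\gtrsim(\rho/r)^2$ for $x\in F\cap\lambda^nS^2$. Thus $\dim_{\rm A}^\theta F\ge2$. ∎
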